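# Matching moments: a short proof of Khmaladze's rotation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khmaladze showed that one projected Brownian motion can be transformed explicitly into another, and so obtained distribution free tests of simple and parametric hypotheses. The existing proofs begin by building a unitary operator, from two completed bases or from a recursive product of reflections. We show that no such construction is needed: it is enough to recentre the test function so that certain moments match. For a simple hypothesis, the theorem then says only that two random variables with equal first and second moments have equal variances. In the parametric case, one short argument gives the theorem for every choice of bases, with its explicit formula and its inverse.

## 1. Introduction

For independent observations $X_1,\dots,X_n$ from a distribution $F$ on $\mathbb R^d$, the empirical process
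$$
v_{nF}(\phi)=\frac1{\sqrt n}\sum_{i=1}^n\Big[\phi(X_i)-\int\phi\,dF\Big],\qquad \phi\in L_2(F),
$$
has the $F$-Brownian bridge $v_F$ as its limit. When $\kappa$ parameters are estimated by maximum likelihood, the limit in regular cases is a Brownian motion $\hat v_F$ with the constants and the $\kappa$ score functions projected out. Both limits depend on the hypothesis under test.

The main theorem of Khmaladze [5] removes this dependence. It turns $\hat v_F$ into the corresponding process $\hat v_G$ for any distribution $G\ll F$ and any prescribed orthonormal score functions. The transformation is explicit, and it is one-to-one if $F$ and $G$ are equivalent. This is Theorem 7 of [5]; the version for a simple hypothesis is Theorem 2 there.

This paper gives a more elementary proof. The idea is visible in the following special case of our Theorem 2.

**Proposition 1.** *Let $F$ be a non-uniform distribution on $[0,1]^d$ with an a.e. positive density $f$. For $\psi\in L_2([0,1]^d)$, define the constant $c$ by*
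$$
\int(\psi-c)\sqrt f\,dx=\int(\psi-c)\,dx .
$$
*Then $u(\psi)=v_F\big((\psi-c)/\sqrt f\big)$ is a standard Brownian bridge.*

Compare $(\psi-c)/\sqrt f$ under $F$ with $\psi-c$ under the uniform distribution. Their second moments agree for every $c$, and our choice of $c$ makes their means agree too. So they have the same variance, which is the variance of $\psi$.

We turn to earlier work. The transformation was introduced for discrete distributions in [4]. In [5] a simple hypothesis is treated by a reflection. For a parametric hypothesis, two orthonormal systems are completed to bases of their joint span, and a unitary operator is defined from these bases. The variance is then found by projecting and passing to the underlying Brownian motion.

Section 3.4 of [5] gives a second construction, a recursive product of $\kappa+1$ reflections. Later papers use this form [1, 6, 9], including the recent work of Can, Khmaladze and Laeven [2]. The most elementary derivation we know is that of Roberts [7], for discrete distributions. It records the properties of a reflection, forms the product, quotes the fact that the product maps scores to scores, and multiplies out the covariance matrix.

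Once a suitable operator is available, that last calculation takes only a few lines, and the geometry behind our proof is the same. What we remove is the construction. We split the test function into a combination of the target scores and a remainder that has *equal* inner products with the two systems. The two systems can then be interchanged without changing any inner product. The law of the new process and the inverse transformation both follow at once. Completing the systems to bases is allowed, and gives exactly the formula of [5], but the proof does not depend on it.

Two ingredients should be credited. It is classical that families of vectors with the same Gram matrix are congruent. Closed forms for products of reflections are also known in numerical linear algebra; see Sun and Bischof [8]. Closest to our formula (11) is the work of Elton and Gardner [3] on regression residuals. They obtain its analogue in $\mathbb R^n$, with coordinate vectors as the target, and interpret it as a perturbation of the least squares estimator. They treat the singular case by a recursion, and they also verify the nonsingular case without reflections.

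Section 2 fixes the definitions. Sections 3.1 and 3.2 treat the two cases in which a single moment has to be matched. The main theorem is proved in Section 3.3, which depends only on Section 2. Section 3.4 identifies the product of reflections with our recentring.

## 2. Preliminaries: the variance of a projected Brownian motion

Let $q=(q_0,\dots,q_\kappa)^T$ be orthonormal in $L_2(F)$. A *$q$-projected $F$-Brownian motion* is a centred Gaussian process $\hat v_F(\phi)$, linear in $\phi\in L_2(F)$, with
$$
E\hat v_F^2(\phi)=\|\phi\|_F^2-\sum_{i=0}^\kappa\langle\phi,q_i\rangle_F^2 . \tag{1}
$$
Equalities between random variables are understood almost surely. By polarization, (1) determines the law of the process. It is the law of $w_F(\phi)-\sum_i\langle\phi,q_i\rangle_F\,w_F(q_i)$ for an $F$-Brownian motion $w_F$, which is the description used in [5]. Note that (1) gives $\hat v_F(q_i)=0$.

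For $\kappa=0$ and $q_0=1$ we obtain the bridge $v_F$, and (1) is the variance of $\phi$ under $F$. For a parametric hypothesis, $q_0=1$ and $q_1,\dots,q_\kappa$ are the normalized scores.

Throughout, $G\ll F$ and $l=\sqrt{dG/dF}$. Since $l^2\,dF=dG$,
$$
\langle l\psi,l\tilde\psi\rangle_F=\langle\psi,\tilde\psi\rangle_G,\qquad \psi,\tilde\psi\in L_2(G). \tag{2}
$$
If $F$ and $G$ are equivalent, then $l>0$ $F$-a.e., and $\phi/l\in L_2(G)$ for every $\phi\in L_2(F)$.

Each process constructed below consists of values of $\hat v_F$ at nonrandom functions, so it is centred and Gaussian. Only its linearity and its variance need checking. To show that a transformation is one-to-one, we recover each $\hat v_F(\phi)$ as a value of the transformed process.

## 3. The main result and its consequences

By (2), the process $\hat v_F(l\psi)$ already has the desired first term in its variance. Only the finitely many squared moments in (1) are wrong. The desired variance does not change when a combination of the target scores is subtracted from $\psi$, and we use this freedom to correct the moments.

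### 3.1. A fixed distribution

The following is Theorem 2 of [5], in function-parametric form. It is contained in Theorem 4, but its own proof shows the method most clearly.

**Theorem 2.** *Let $G\ll F$, $G\ne F$, and let $v_F$ be an $F$-Brownian bridge. Then*
$$
v_G(\psi)=v_F(l\psi)-c(\psi)\,v_F(l),\qquad 
c(\psi)=\frac{\int\psi\,(l^2-l)\,dF}{1-\int l\,dF}, \tag{3}
$$
*is a $G$-Brownian bridge. If $F$ and $G$ are equivalent, the transformation is one-to-one.*

*Proof.* The denominator is positive, because $\int l^2dF=1$ and $l$ is not constant. Put $\psi_0=\psi-c(\psi)$, so that $v_G(\psi)=v_F(l\psi_0)$. By the choice of $c(\psi)$ and by (2),
$$
\int l\psi_0\,dF=\int\psi_0\,dG,\qquad \int(l\psi_0)^2dF=\int\psi_0^2\,dG .
$$
Hence $Ev_G^2(\psi)=\operatorname{Var}_F(l\psi_0)=\operatorname{Var}_G\psi_0=\operatorname{Var}_G\psi$.

Now let $F$ and $G$ be equivalent. Given $\phi\in L_2(F)$, subtract a constant to obtain $h$ with $\int h(l-1)\,dF=0$. Then $c(h/l)=0$, so $v_G(h/l)=v_F(h)=v_F(\phi)$. ∎

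Proposition 1 is the case of uniform $G$, where $l=1/\sqrt f$.

### 3.2. From a bridge to Brownian motion

The same step replaces the longer variance calculation in Theorem 6 of [5]. Integrals in this subsection are with respect to Lebesgue measure on $[0,1]^d$.

**Theorem 3.** *Let $F$ have an a.e. positive density $f$ on $[0,1]^d$, and let $\eta\ne\sqrt f$ be the square root of a density concentrated on a set $A$. Then*
$$
z(\psi)=v_F\Big(\frac{\psi-c\eta}{\sqrt f}\Big),\qquad 
c=\frac{\int\psi(\eta-\sqrt f)}{1-\int\eta\sqrt f},
$$
*is an $\eta$-projected standard Brownian motion. In particular, $z(\eta)=0$, and $z$ is a standard Brownian motion outside $A$.*

*Proof.* The denominator is positive by the Cauchy–Schwarz inequality. The function $\psi_0=\psi-c\eta$ satisfies $\int\psi_0\sqrt f=\int\psi_0\eta$, so
$$
Ez^2(\psi)=\int\psi_0^2-\Big(\int\psi_0\eta\Big)^2=\int\psi^2-\Big(\int\psi\eta\Big)^2 .
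$$
The second equality holds because $\psi_0$ and $\psi$ are at the same distance from the line spanned by $\eta$. This variance is $0$ for $\psi=\eta$, and it is $\int\psi^2$ when $\psi$ vanishes on $A$. ∎

### 3.3. Parametric families

Let $r=(r_0,\dots,r_\kappa)^T$ be orthonormal in $L_2(G)$. By (2), $lr$ is orthonormal in $L_2(F)$. Take any two orthonormal systems $a=(a_0,\dots,a_m)^T$ and $b=(b_0,\dots,b_m)^T$ in $L_2(F)$, with $m\ge\kappa$ and
$$
a_i=q_i,\qquad b_i=lr_i,\qquad i\le\kappa .
$$
The simplest choice is $a=q$, $b=lr$.

In [5], $a$ and $b$ are bases of $\hat{\mathcal L}=\operatorname{span}(q_0,\dots,q_\kappa,lr_0,\dots,lr_\kappa)$, and the theorem is stated in terms of
$$
\hat K\phi=\phi_\perp+\sum_{i=0}^m\langle\phi,b_i\rangle_F\,a_i , \tag{4}
$$
where $\phi_\perp$ is the component of $\phi$ orthogonal to $\hat{\mathcal L}$. We use nothing about $\hat K$ beyond this definition.

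Call $h\in L_2(F)$ *balanced* if $\langle h,a_i\rangle_F=\langle h,b_i\rangle_F$ for all $i\le m$. The balanced functions form a linear space.

**Lemma 1.** *Every $\phi\in L_2(F)$ can be written as $h+c^Tb$, with $h$ balanced and $c\in\mathbb R^{m+1}$. By symmetry, the same holds with $a$ in place of $b$.*

*Proof.* If $a$ and $b$ are bases of $\hat{\mathcal L}$, take $h=\phi_\perp$. Only this case is needed for the theorem as stated in [5].

In general, $\phi-c^Tb$ is balanced exactly when
$$
(I-C)\,c=\langle\phi,b-a\rangle_F,\qquad C_{ij}=\langle a_i,b_j\rangle_F . \tag{5}
$$
If $x^T(I-C)=0$, then $\|x^T(b-a)\|_F^2=2x^T(I-C)x=0$, so $x$ is orthogonal to the right-hand side of (5). The system is therefore solvable. ∎

**Theorem 4.** *Let $G\ll F$, and let $\hat v_F$ be a $q$-projected $F$-Brownian motion. Then the rule*
$$
\hat v_G(\psi)=\hat v_F(h+c^Ta),\qquad\text{where } l\psi=h+c^Tb \text{ and } h \text{ is balanced}, \tag{6}
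$$
*defines an $r$-projected $G$-Brownian motion. If $F$ and $G$ are equivalent, the transformation is one-to-one. Moreover:*

(i) *If $a$ and $b$ are bases of $\hat{\mathcal L}$, then*
$$
\hat v_G(\psi)=\hat v_F\big(\hat K(l\psi)\big)
=\hat v_F(l\psi)-\sum_{i=\kappa+1}^{m}\hat v_F(a_i)\,\langle l\psi,a_i-b_i\rangle_F . \tag{7}
$$

(ii) *If $a=q$ and $b=lr$, then*
$$
\hat v_G(\psi)=\hat v_F\big(l(\psi-c^Tr)\big), \tag{8}
$$
*where $c$ is any solution of (5) with $\phi=l\psi$.*

Case (i) is Theorem 7 of [5]. There $m=2\kappa+1$; here $\hat{\mathcal L}$ may also have smaller dimension.

*Proof.* Let $\phi=h+c^Tb$ with $h$ balanced. The families $(h,a_0,\dots,a_m)$ and $(h,b_0,\dots,b_m)$ have the same inner products. So, after applying (1), we may replace $a$ by $b$:
$$
E\hat v_F^2(h+c^Ta)
=\|h+c^Ta\|_F^2-\sum_{i=0}^\kappa\langle h+c^Ta,a_i\rangle_F^2
=\|\phi\|_F^2-\sum_{i=0}^\kappa\langle\phi,lr_i\rangle_F^2 . \tag{9}
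$$
Two decompositions of $l\psi$ differ by a decomposition of $\phi=0$, for which (9) vanishes. Thus (6) is well defined. It is linear because decompositions can be added and scaled. For $\phi=l\psi$, (9) and (2) give
$$
E\hat v_G^2(\psi)=\|\psi\|_G^2-\sum_{i=0}^\kappa\langle\psi,r_i\rangle_G^2 ,
$$
which is the required variance.

If $F$ and $G$ are equivalent, read (6) from right to left. By Lemma 1, every function in $L_2(F)$ has the form $h+c^Ta$ with $h$ balanced, and
$$
\hat v_F(h+c^Ta)=\hat v_G\big((h+c^Tb)/l\big). \tag{10}
$$

For (i), take $h=(l\psi)_\perp=l\psi-\sum_{i\le m}\langle l\psi,a_i\rangle_F\,a_i$ and $c_i=\langle l\psi,b_i\rangle_F$. Then
$$
h+c^Ta=\hat K(l\psi)=l\psi-\sum_{i=0}^m\langle l\psi,a_i-b_i\rangle_F\,a_i ,
$$
and (7) follows because $\hat v_F(a_i)=0$ for $i\le\kappa$. For the same reason, in case (ii) the rule (6) reduces to $\hat v_F(h)$, which is (8). ∎

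*Remark.* Equivalence is also necessary for recovering $\hat v_F$. Suppose $N=\{l=0\}$ has $F(N)>0$, and write $\mathbf 1_N=h+c^Tb$ with $h$ balanced. By (9) and its polarized form, the Gaussian variable $\hat v_F(h+c^Ta)$ has variance $F(N)$ and is uncorrelated with every $\hat v_G(\psi)$. It is therefore nondegenerate and independent of $\hat v_G$.

### 3.4. The product of reflections and its calculation

The proof of the main theorem is complete. We now check that the recentring (8) is the very process used in applications, and not merely one with the same law.

Let $a=q$ and $b=lr$. The recursive construction of [5, Section 3.4] starts from $U_{-1}=I$ and puts $U_j=R_jU_{j-1}$ for $j=0,\dots,\kappa$. Here $R_j$ is the reflection in the hyperplane orthogonal to $g_j=U_{j-1}b_j-a_j$, and we take $R_j=I$ if $g_j=0$.

**Proposition 5.** *The process (8) equals $\hat v_F(U_\kappa(l\psi))$.*

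*Proof.* We show by induction that $U_j$ fixes every balanced $h$ and maps $b_i$ to $a_i$ for $i\le j$. This is trivial for $j=-1$. Assume it for $j-1$. Since $U_{j-1}$ preserves inner products,
$$
\langle h,g_j\rangle_F=\langle h,b_j-a_j\rangle_F=0,\qquad
\langle a_i,g_j\rangle_F=\langle b_i,b_j\rangle_F-\langle a_i,a_j\rangle_F=0\quad(i<j).
$$
So $R_j$ fixes $h$ and $a_0,\dots,a_{j-1}$. It also exchanges the unit vectors $U_{j-1}b_j$ and $a_j$, which completes the induction. Consequently $U_\kappa(h+c^Tb)=h+c^Ta$, and the claim follows from (6). ∎

The recursion can thus be replaced by one linear system of order $\kappa+1$. Let $C_{ij}=\int l\,q_ir_j\,dF$, and let $(I-C)^+$ be the Moore–Penrose inverse of $I-C$. Taking $\psi=\mathbf 1_{(-\infty,x]}$ in (8) gives
$$
\hat v_G(x)=\int_{y\le x}l(y)\,\hat v_F(dy)
-\hat v_F(lr)^T(I-C)^+\Big[\int_{y\le x}r\,dG-\int_{y\le x}lq\,dF\Big]. \tag{11}
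$$
Because (5) is always solvable, this holds whether or not $I-C$ is singular.

Finally, every transformation (7) is a recentring as well. The difference $l\psi-\hat K(l\psi)$ lies in $\hat{\mathcal L}$, so it equals $l\,s^Tr+t^Tq$ for some vectors $s$ and $t$. Hence $\hat v_F(\hat K(l\psi))=\hat v_F\big(l(\psi-s^Tr)\big)$. The choice of bases affects only which combination of the target scores is subtracted from $\psi$.
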